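# Fatou limits of stochastic integrals: almost sure convergence, regulated integrands, and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melnikov proved that a sequence of semimartingales satisfying a convex boundedness condition has convex combinations along which the integrals of every continuous semimartingale converge, in probability, in a Fatou-like sense. He asked whether a single sequence can give almost sure convergence for all such integrands. We show that a single sequence gives almost sure convergence at all times for every predictable integrand with left and right limits, and we identify the limit. We then prove a converse: Melnikov's condition is necessary for Fatou convergence of the integrals of all continuous adapted processes. Finally, under a strictly weaker hypothesis, which covers nonnegative supermartingales, we prove the same limit formula in probability at every finite stopping time.

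## 1. Introduction

### 1.1 Setting

We work on a filtered probability space satisfying the usual conditions, with $\mathcal F_{0-}=\mathcal F_0$. Semimartingales are càdlàg. Every process has left limit $0$ at time $0$, so that
$$(H\cdot X)_t=H_0X_0+\int_{(0,t]}H\,dX,\qquad [X]_0=X_0^2 .$$
Counting the mass at $0$ matters: $X^n=1_{[1/n,\infty)}$ has the constant Fatou limit $1$, yet $\int Y\,dX^n\to Y_0$ for continuous $Y$.

Write $X^*_t=\sup_{s\le t}|X_s|$. Let $\mathcal P_1$ be the set of predictable processes bounded by $1$. Let $\mathcal R$ be the space of predictable processes with *regulated* paths, that is, with finite left and right limits. It contains all continuous adapted processes, all adapted càglàd processes, and all predictable processes of finite variation.

We call $(W^n)$ a *descendant* of $(X^n)$ if $W^n\in\operatorname{co}\{X^m:m\ge n\}$ for all $n$. Following Föllmer and Kramkov [FK], $(G^n)$ *Fatou converges* to a real-valued process $G$ if almost surely, for all $t$,
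$$G_t=\limsup_{q\downarrow t}\limsup_n G^n_q=\liminf_{q\downarrow t}\liminf_n G^n_q ,$$
where $q>t$ is rational.

A family $\mathcal X$ of semimartingales is *uniformly tight* (UT) if, for each $T$, the set $\{(H\cdot X)_T:H\in\mathcal P_1,\ X\in\mathcal X\}$ is bounded in probability. We consider two conditions on a sequence $(X^n)$ of semimartingales.

**(M)** For each $T$, the set $\operatorname{co}\{|(H\cdot X^n)_T|:n\ge1,\ H\in\mathcal P_1\}$ is bounded in probability.

**(C)** $X^n=U^n-V^n$, where $U^n,V^n$ are nonnegative semimartingales and both $\operatorname{co}\{U^n\}$ and $\operatorname{co}\{V^n\}$ are UT.

When $\mathcal F_0$ is trivial, (M) is exactly the hypothesis of [M2, Theorem 1], including the boundedness of the initial values.

### 1.2 Previous results

The strongest earlier results that I know of are the following.

* **Melnikov [M2, Theorem 1].** Under (M) there are a descendant $(W^n)$ and a semimartingale $X$, its Fatou limit, such that
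$$\lim_{q\downarrow t}\ \mathbb P\text{-}\lim_n\,(Y\cdot W^n)_q=(Y\cdot X)_t\tag{1}$$
for every *continuous semimartingale* $Y$. He shows that (1) can fail for càglàd integrands. His Remark 1 asks whether one subsequence can make the inner limit almost sure for all $Y$. In [M1] he obtains, also under (M), Émery convergence on an increasing sequence of predictable sets that depend on $(X^n)$.

* **Czichowsky and Schachermayer [CzS, Theorem 2.7 and Proposition 2.12].** Nonnegative *supermartingales* starting at $1$ have a descendant that converges in probability at all stopping times, together with its integrals of predictable *finite variation* integrands. They also allow làdlàg integrators, which we do not treat.

* **Kurtz and Protter [KP], and Wunderlich [W].** They identify jump corrections in subsequential limits *in law* of stochastic integrals. They assume that the integrators converge in the $J_1$ or $M_1$ topology, which we do not.

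### 1.3 New results

A *limit triple* $(X,a,b)$ consists of a semimartingale $X$, a predictable process $a$ with $a_0=0$, and an optional process $b$, such that
$$\sum_{s\le T}(|a_s|+|b_s|)<\infty\quad\text{a.s., for all }T.$$
Below, $a_s$ and $b_s$ are the parts of the jump $\Delta X_s$ that the approximating sequence makes just before and just after time $s$. For $H\in\mathcal R$ put
$$I(H)_t=(H\cdot X)_t+\sum_{s\le t}(H_{s-}-H_s)a_s+\sum_{s<t}(H_{s+}-H_s)b_s-H_tb_t .\tag{2}$$
Summability gives
$$I(H)_{t+}=(H\cdot X)_t+\sum_{s\le t}\big[(H_{s-}-H_s)a_s+(H_{s+}-H_s)b_s\big].\tag{3}$$

**Theorem 1.** *Assume (M). There are a descendant $(W^n)$ and a limit triple such that, for every $H\in\mathcal R$, almost surely*
$$(H\cdot W^n)_t\longrightarrow I(H)_t\qquad\text{for all }t\ge0 .$$
*Moreover $\sup_n(W^n)^*_T<\infty$ a.s. for every $T$.*

Thus $H\cdot W^n$ Fatou converges to the process (3), and $X$ is the Fatou limit of $(W^n)$. The Fatou limit commutes with integration of $H$ exactly when $(H_--H)a+(H_+-H)b$ is evanescent. In particular, $Y\cdot W^n$ Fatou converges to $Y\cdot X$ for every continuous adapted $Y$, whether or not $Y$ is a semimartingale. This answers Melnikov's question; see also Remark 6.

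**Theorem 2 (converse).** *Let $(X^n)$ be any sequence of semimartingales. Suppose that*
$$\sup_n|(Y\cdot X^n)_\infty|<\infty\quad\text{a.s.}$$
*for every bounded continuous adapted $Y$ that vanishes after some deterministic time. Then $(X^n)$ satisfies (M).*

No convex combinations are taken in Theorem 2. Its hypothesis holds if each such $Y\cdot X^n$ Fatou converges, because these processes are constant once $Y$ has vanished. The two theorems therefore give a characterisation.

**Corollary 3.** *For any sequence of semimartingales, the following are equivalent.*

1. *Some descendant satisfies (M).*
2. *For some descendant $(W^n)$, the sequence $Y\cdot W^n$ Fatou converges for every bounded continuous adapted $Y$.*
3. *The conclusion of Theorem 1 holds.*

For convergence in probability, the hypothesis can be weakened.

**Theorem 4.** *Assume (C). There are a descendant $(W^n)$, converging a.s. at rational times, and a limit triple such that*
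$$(H\cdot W^n)_\tau\longrightarrow I(H)_\tau\quad\text{in probability}$$
*for every $H\in\mathcal R$ and every finite stopping time $\tau$. The same holds, with the same triple, for every descendant of $(W^n)$. In particular, (1) holds for all continuous adapted $Y$.*

Condition (M) implies (C), as shown in Section 2. Condition (C) also holds for nonnegative supermartingales with uniformly bounded initial values. It holds as well for $1$-admissible wealth processes in a market with no unbounded profit with bounded risk. Indeed, both classes are convex, bounded below, and UT [CT, Section 4].

So Theorem 4 contains Melnikov's theorem and, for càdlàg integrators, the convergence statements of [CzS] quoted above. It enlarges both the class of integrators and the class of integrands in each. Section 7 shows that (C) is strictly weaker than (M), even after passing to descendants, and gives further sharpness examples.

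## 2. Standard tools

We use the general theory in [DM] and [JS]. This includes dominated convergence for stochastic integrals and their locality: integrands with the same paths on an event have the same integrals on that event. We also use the following facts.

**(F1) Komlós lemma** [DS, Lemma A1.1]. Nonnegative random variables whose convex hull is bounded in probability have a descendant that converges a.s. to a finite limit.

**(F2)** [BS, Lemma 2.3]. A convex set of nonnegative random variables that is bounded in probability is bounded in $L^1(\mathbb Q)$ for some $\mathbb Q\sim\mathbb P$.

**(F3) Yor's inequality** [DM, VII.98 and VII.104]. For a universal constant $\kappa$ and every semimartingale $X$,
$$\mathbb E\big(X^*_T+[X]_T^{1/2}\big)\le\kappa\sup_{H\in\mathcal P_1}\mathbb E|(H\cdot X)_T| .$$

**(F4)** If $\mathbb E[X]_T<\infty$, then $X=M+A$ on $[0,T]$, where $M$ is a square-integrable martingale and $A$ is predictable of finite variation with $A_0=0$. For bounded predictable $H$,
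$$\mathbb E(H\cdot M)_T^2\le4\,\mathbb E(H^2\cdot[X])_T .$$
This follows from $\Delta A_\sigma=\mathbb E(\Delta X_\sigma\mid\mathcal F_{\sigma-})$ at predictable times $\sigma>0$, Jensen's inequality, and $d[M]\le2\,d[X]+2\,d[A]$. Also, there is $h\in\mathcal P_1$ with $h\cdot A=\operatorname{var}(A)$.

**(F5) Paley–Zygmund inequality.** For real $x_1,\dots,x_m$, at least one sixth of the sign vectors $e\in\{\pm1\}^m$ satisfy $|\sum e_ix_i|\ge\frac12(\sum x_i^2)^{1/2}$.

Subsequences are descendants, and descendants of descendants are descendants. Almost sure convergence passes to descendants. Given countably many successive descendants, their diagonal sequence is a descendant of each, apart from finitely many terms. In particular, (F1) can be applied to countably many sequences with common weights.

**(M) implies (C).** By (F2) and (F3), for each $T$ there is $\mathbb Q\sim\mathbb P$ with
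$$\sup_n\ \sup_{H\in\mathcal P_1}\mathbb E_{\mathbb Q}\Big(|(H\cdot X^n)_T|+(X^n)^*_T+[X^n]^{1/2}_T\Big)<\infty .\tag{4}$$
Hence (C) holds with the increasing processes $V^n=(X^n)^*$ and with $U^n=X^n+V^n$.

## 3. From integrators to integrals

**Lemma 5.** *Let $(W^n)$ be semimartingales and let $(X,a,b)$ be a limit triple.*

*(i) Suppose $\{W^n\}$ is UT. Suppose that, in probability, $W^n_\sigma\to X_\sigma-b_\sigma$ for all bounded stopping times $\sigma$, and $W^n_{\sigma-}\to X_{\sigma-}+a_\sigma$ for all bounded predictable times $\sigma$. Then $(H\cdot W^n)_\tau\to I(H)_\tau$ in probability for every $H\in\mathcal R$ and every finite stopping time $\tau$.*

*(ii) Suppose that a.s. $W^n_t\to X_t-b_t$ and $W^n_{t-}\to X_{t-}+a_t$ for all $t$. Suppose also that, for each $T$,*
$$\Big\{\sup_n(H\cdot W^n)^*_T:H\in\mathcal P_1\Big\}\ \text{ is bounded in probability.}\tag{5}$$
*Then for every $H\in\mathcal R$, a.s. $(H\cdot W^n)_t\to I(H)_t$ for all $t$.*

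*Proof.* Put $Z=X-b$. We first treat two kinds of *blocks*.

Let $H=\alpha1_{(\sigma,\infty)}$, where $\sigma$ is a stopping time and $\alpha$ is finite and $\mathcal F_\sigma$-measurable. By (2),
$$(H\cdot W^n)_t=\alpha(W^n_t-W^n_{t\wedge\sigma}),\qquad I(H)_t=\alpha(Z_t-Z_{t\wedge\sigma}).$$
Let $H=\alpha1_{[\![\sigma]\!]}$, where $\sigma$ is predictable and $\alpha$ is finite and $\mathcal F_{\sigma-}$-measurable. Then
$$(H\cdot W^n)_t=\alpha\,\Delta W^n_\sigma1_{\{\sigma\le t\}},\qquad I(H)_t=\alpha(\Delta X_\sigma-a_\sigma-b_\sigma)1_{\{\sigma\le t\}} .$$
Both conclusions therefore hold for blocks. They also hold for sums of blocks whose times tend to infinity. Indeed, on $[0,T]$ such a sum agrees with a finite sum outside an event of arbitrarily small probability.

Now let $H\in\mathcal R$ and $\varepsilon>0$. The process $G=H_+$ is adapted and càdlàg, with $G_-=H_-$. Set
$$\sigma_0=0,\qquad\sigma_{k+1}=\inf\{t>\sigma_k:|G_t-G_{\sigma_k}|>\varepsilon\},$$
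so that $\sigma_k\to\infty$. The predictable set $J=\{|H-H_-|>\varepsilon\}$ has locally finite sections. Its successive points are therefore predictable times tending to infinity [JS, I.2.13]. Thus
$$H^\varepsilon=\sum_kG_{\sigma_k}1_{(\sigma_k,\sigma_{k+1}]}+(H-H_-)1_J$$
is a sum of blocks of the kind just treated, and $K^\varepsilon=H-H^\varepsilon$ satisfies $|K^\varepsilon|\le\varepsilon$. This also shows that $H$ is integrable with respect to every semimartingale.

By (2),
$$I(K^\varepsilon)^*_T\le(K^\varepsilon\cdot X)^*_T+2\varepsilon\sum_{s\le T}(|a_s|+|b_s|),$$
which tends to $0$ in probability as $\varepsilon\to0$.

For (i) we may assume $\tau\le T$. Since $\varepsilon^{-1}K^\varepsilon1_{[0,\tau]}\in\mathcal P_1$, uniform tightness gives $(K^\varepsilon\cdot W^n)_\tau\to0$ in probability as $\varepsilon\to0$, uniformly in $n$. This proves (i).

For (ii) we have, almost surely,
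$$\sup_{t\le T}\limsup_n|(H\cdot W^n)_t-I(H)_t|\le\sup_n(K^\varepsilon\cdot W^n)^*_T+I(K^\varepsilon)^*_T .$$
By (5), the right side tends to $0$ in probability as $\varepsilon\to0$. The left side does not depend on $\varepsilon$, so it vanishes a.s. ∎

## 4. Proof of Theorem 1

The change of measure in Step 1 follows [M1, M2]. Step 2 is the Helly argument of Campi and Schachermayer [CaS], with left limits added. Fix an integer $T$. We write $(W^n)$ for the current descendant.

**Step 1: decomposition.** By (4), (F1) and the triangle inequality for $[\,\cdot\,]_T^{1/2}$, there is a descendant with $S=\sup_n[W^n]_T<\infty$ a.s. Multiply the density of $\mathbb Q$ by a constant multiple of $(1+S)^{-1}$. This factor is bounded, so (4) still holds, and now $\mathbb E_{\mathbb Q}S<\infty$.

By (F4) under $\mathbb Q$, we have $W^n=M^n+A^n$ on $[0,T]$, with $(M^n_T)$ bounded in $L^2(\mathbb Q)$. For suitable $h^n\in\mathcal P_1$,
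$$\operatorname{var}(A^n)_T=(h^n\cdot W^n)_T-(h^n\cdot M^n)_T ,$$
so these variations are bounded in $L^1(\mathbb Q)$. Let $A^n=B^n-C^n$ be the Jordan decomposition.

From now on we take convex combinations of the triples $(M^n,B^n,C^n)$. By weak compactness and Mazur's lemma, we may assume
$$\|M^n_T-M_T\|_{L^2(\mathbb Q)}\le2^{-n}\tag{6}$$
for a square-integrable $\mathbb Q$-martingale $M$. This bound passes to descendants. By Doob's inequality, $M^n\to M$ uniformly on $[0,T]$ a.s.

**Step 2: pointwise convergence.** By (F1), we may assume that $B^n_q$ converges a.s. to a finite $B_q$ for every rational $q\in[0,T]$. The process $G_t=\inf_{q>t}B_q$, $t<T$, is adapted, increasing and càdlàg. At each continuity point $t\in(0,T)$ of $G$, monotonicity forces both $B^n_t$ and $B^n_{t-}$ to converge to $G_t$.

The jumps of $G$, together with $0$ and $T$, are covered by countably many stopping times $\rho\le T$. Apply (F1) to all the sequences $B^n_\rho$ and $B^n_{\rho-}$. Then a.s., for all $t\le T$, the limits $B_t=\lim_nB^n_t$ and $\lim_nB^n_{t-}$ exist, and
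$$B_{t-}\le\lim_nB^n_{t-}\le B_t\le B_{t+}\qquad(t<T).\tag{7}$$
Do the same for $C^n$. Then $Z=\lim_n W^n$ and $L=\lim_n W^n_-$ exist a.s. at all points of $[0,T]$. Define
$$X=Z_+,\qquad b=X-Z,\qquad a=L-X_- .$$
On $[0,T)$ we have $X=M+B_+-C_+$. The process $a$ is predictable and $b$ is optional. By (7),
$$\sum_{s<T}(|a_s|+|b_s|)\le B_T+C_T<\infty .$$

**Step 3: the maximal bound.** For $H\in\mathcal P_1$,
$$\sup_n(H\cdot W^n)^*_T\le(H\cdot M)^*_T+\sum_n\big(H\cdot(M^n-M)\big)^*_T+\sup_n(B^n_T+C^n_T).$$
By Doob's inequality and (6), the first two terms together have $L^2(\mathbb Q)$-norm at most $2\|M_T\|_{L^2(\mathbb Q)}+2$. The last term is a.s. finite and does not depend on $H$. This proves (5) for the horizon $T$.

Pointwise convergence and (5) survive passing to descendants and changing finitely many terms. Carry out the construction successively for $T=1,2,\dots$ and take the diagonal sequence. We obtain a limit triple on $[0,\infty)$ for which the hypotheses of Lemma 5(ii) hold. That lemma gives the convergence. The last assertion of the theorem is (5) with $H=1$. ∎

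**Remark 6.** The sequence constructed in [M2, Lemma 2] converges pointwise to a martingale plus a finite variation process. It satisfies (5) by the estimate in Step 3. For continuous integrands, the proof of Lemma 5(ii) does not use convergence of left limits. So Melnikov's question has a positive answer for that very sequence, and no subsequence is needed.

## 5. Proof of Theorem 2

Fix $T$. Step 1 is the Baire category argument behind Banach's principle. Uniform boundedness over continuous integrands is used, for a single integrator, in [BSi]. The main work is Step 3, which produces the convexity in (M).

**Step 1: a maximal inequality.** We claim that
$$\beta(c):=\sup_{H\in\mathcal P_1}\mathbb P\Big(\sup_n|(H\cdot X^n)_T|>c\Big)\longrightarrow0\qquad(c\to\infty).\tag{8}$$

Choose a continuous function $\chi$ with $1_{[0,T]}\le\chi\le1_{[0,T+1]}$. For bounded predictable $H$, put
$$\Phi_N(H)=\max_{n\le N}|((\chi H)\cdot X^n)_{T+1}| .$$
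Let $F(c,\varepsilon)$ be the set of such $H$ with $\mathbb P(\Phi_N(H)>c)\le\varepsilon$ for all $N$. By dominated convergence, $F(c,\varepsilon)$ is closed under bounded pointwise convergence.

Let $E$ be the Banach space of bounded continuous adapted processes, with the supremum norm over $(\omega,t)$. Fix $\varepsilon>0$. By hypothesis, $E\subset\bigcup_mF(m,\varepsilon/2)$. By Baire's theorem, some $F(m,\varepsilon/2)$ contains a closed ball of $E$, with centre $Y'$ and radius $r>0$, say. Since
$$r\,\Phi_N(Y)\le\Phi_N(Y'+rY)+\Phi_N(Y'),$$
the set $F(2m/r,\varepsilon)$ contains the unit ball of $E$.

Consider the bounded predictable processes whose truncation to $[-1,1]$ lies in $F(2m/r,\varepsilon)$. This class is closed under bounded pointwise convergence. It contains the algebra $E$, which contains the constants and generates the predictable $\sigma$-field. By the functional monotone class theorem, it contains every bounded predictable process. Hence $\mathcal P_1\subset F(2m/r,\varepsilon)$. Applying this to $H1_{[0,T]}$ and letting $N\to\infty$ proves (8).

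**Step 2: $S:=\sup_n[X^n]_T$ is a.s. finite.** Take a partition $0=t_0<\dots<t_k=T$. Put $d^n_0=X^n_0$ and $d^n_i=X^n_{t_i}-X^n_{t_{i-1}}$. For each sign vector $e$ there is a deterministic $H^e\in\mathcal P_1$ with $\sum_ie_id^n_i=(H^e\cdot X^n)_T$ for all $n$. Averaging over $e$ and using (F5) gives
$$\mathbb P\Big(\max_{n\le N}\sum_i(d^n_i)^2>4c^2\Big)\le6\beta(c).$$
Let the mesh tend to $0$, and then let $N\to\infty$. We get $\mathbb P(S>4c^2)\le6\beta(c)$, so $S<\infty$ a.s.

Both (8) and (M) are invariant under equivalent changes of measure. We may therefore assume $\mathbb ES<\infty$, with $\beta$ now defined under the new measure. Write $X^n=M^n+A^n$ as in (F4), with all processes stopped at $T$. Let $v^n=\operatorname{var}(A^n)=h^n\cdot A^n$, where $h^n\in\mathcal P_1$.

**Step 3: $\operatorname{co}\{v^n_T\}$ is bounded in probability.** The idea is to pick a starting time and an index $n$ at random, and from then on to follow the sign of $dA^n$.

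Let $v=\sum_{n\le N}\lambda_nv^n$ be a convex combination. By [JS, I.3.13], there are predictable $p^n\ge0$ with
$$\lambda_n\,dv^n=p^n\,dv,\qquad\sum_{n\le N}p^n=1 .$$
For $\ell>0$, the time $\sigma_\ell=\inf\{t:v_t\ge\ell\}$ is predictable and takes values in $(0,T]\cup\{\infty\}$. For $u\in(0,1]$ define
$$\Gamma_n=\Gamma_n(\ell,u)=\Big\{\sigma_\ell<\infty,\ \ \sum_{k<n}p^k_{\sigma_\ell}<u\le\sum_{k\le n}p^k_{\sigma_\ell}\Big\}.$$
These events belong to $\mathcal F_{\sigma_\ell-}$ and partition $\{v_T\ge\ell\}$. Hence
$$H^n=1_{\Gamma_n}1_{[\sigma_\ell,\infty)}h^n\qquad\text{and}\qquad H=\sum_{n\le N}H^n$$
belong to $\mathcal P_1$.

Put $R_n=v^n_T-v^n_{\sigma_\ell-}$. By locality,
$$(H\cdot X^n)_T=R_n+(H^n\cdot M^n)_T\qquad\text{on }\Gamma_n .$$
By (F4) and the disjointness of the $\Gamma_n$,
$$\sum_n\mathbb E(H^n\cdot M^n)_T^2\le4\sum_n\mathbb E\big(1_{\Gamma_n}[X^n]_T\big)\le4\,\mathbb ES .$$
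On $\Gamma_n\cap\{R_n>2c\}$, either $\sup_k|(H\cdot X^k)_T|>c$ or $|(H^n\cdot M^n)_T|>c$. So for every $\ell$ and $u$,
$$\sum_n\mathbb P(\Gamma_n\cap\{R_n>2c\})\le\beta(c)+\frac{4\,\mathbb ES}{c^2}.\tag{9}$$

We bound the complementary events on average over $(\ell,u)$. For each $\omega$, integration in $u$ and the time change formula for Stieltjes integrals give
$$
\begin{aligned}
\int_0^\infty\!\!\int_0^1\sum_n1_{\Gamma_n\cap\{R_n\le2c\}}\,du\,d\ell
&=\sum_n\int_{(0,T]}1_{\{v^n_T-v^n_{s-}\le2c\}}\,p^n_s\,dv_s\\
&=\sum_n\lambda_n\int_{(0,T]}1_{\{v^n_T-v^n_{s-}\le2c\}}\,dv^n_s\ \le\ 2c .
\end{aligned}\tag{10}
$$
For the last inequality, note that $\{s\le T:v^n_T-v^n_{s-}\le2c\}$ is either empty or an increasing union of intervals $[s,T]$, each of $dv^n$-measure at most $2c$.

For $\ell\le c^2$ we have $\mathbb P(v_T\ge c^2)\le\sum_n\mathbb P(\Gamma_n)$. Average this over $(\ell,u)\in(0,c^2]\times(0,1]$ and use (9) and (10):
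$$\mathbb P(v_T\ge c^2)\le\beta(c)+\frac{4\,\mathbb ES}{c^2}+\frac2c .$$
The right side does not depend on the weights, and it tends to $0$ as $c\to\infty$.

**Step 4: conclusion.** For convex weights $\mu_j$, indices $n_j$ and integrands $K^j\in\mathcal P_1$,
$$\sum_j\mu_j|(K^j\cdot X^{n_j})_T|\le\sum_j\mu_j|(K^j\cdot M^{n_j})_T|+\sum_j\mu_jv^{n_j}_T .$$
The first sum on the right has $L^2$-norm at most $2(\mathbb ES)^{1/2}$. The second is bounded in probability by Step 3. This is (M). ∎

## 6. Proof of Theorem 4

The conclusion is linear and passes to descendants. We may therefore treat first $(U^n)$ and then the corresponding combinations of $(V^n)$. So assume that $X^n\ge0$ and that $\mathcal C=\operatorname{co}\{X^n\}$ is UT. Put
$$\beta_T(c)=\sup\{\mathbb P(|(H\cdot W)_T|>c):W\in\mathcal C,\ H\in\mathcal P_1\}.$$
Stopping at first passage times shows that $\{W^*_T:W\in\mathcal C\}$ is bounded in probability. Write $\|f\|=\mathbb E(|f|\wedge1)$.

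### Step 1: the Fatou limit

By (F1), pass to a descendant with $W^n_q\to Z_q<\infty$ a.s. for all rational $q\ge0$. Let $T$ be an integer. For elementary $H\in\mathcal P_1$ based on a finite rational grid, taking limits gives
$$\mathbb P(|(H\cdot Z)_T|>c)\le\beta_T(c),\tag{11}$$
where the integral is a finite sum.

Apply (11) to first passage strategies and to Doob's upcrossing strategies, and let the grids increase to all rationals in $[0,T]$. Since $Z\ge0$, the upcrossing strategy for $[x,y]$ gains at least $(y-x)N-|x|$, where $N$ is the number of upcrossings. It follows that a.s. $(Z_q)_{q\le T}$ is bounded and upcrosses each rational interval finitely often. Therefore
$$X_t=\lim_{q\downarrow t}Z_q$$
exists and defines a nonnegative adapted càdlàg process.

Take an elementary $H\in\mathcal P_1$ with deterministic grid in $[0,T]$. Approximate its grid points from the right by rationals. Then (11) gives $\mathbb P(|(H\cdot X)_T|>c)\le\beta_{T+1}(c)$. By the Bichteler–Dellacherie theorem [DM, VIII.80], $X$ is a semimartingale.

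We now run Steps 2–4 twice. The first round constructs $b$ and the second constructs $a$. Fix an integer $T$ and write $\beta=\beta_{T+1}$. *Admissible* times take values in $[0,T]\cup\{\infty\}$ and are specified as follows.

| Round | Admissible $\tau$ | $f_\tau(W)$ | $\mathcal G_\tau$ |
|---|---|---|---|
| 1 | stopping times | $(W_\tau-X_\tau)1_{\{\tau<\infty\}}$ | $\mathcal F_\tau$ |
| 2 | predictable times $\tau>0$ | $(W_{\tau-}-X_{\tau-})1_{\{\tau<\infty\}}$ | $\mathcal F_{\tau-}$ |

Times are called *disjoint* if their graphs in $\Omega\times[0,\infty)$ are disjoint.

### Step 2: there are few disjoint exceptional times

Let $(W^n)$ be any descendant of the current sequence. Let $\tau_1,\dots,\tau_m$ be disjoint admissible times, and let $e_i$ be $\mathcal G_{\tau_i}$-measurable with $|e_i|\le1$. We claim that
$$\limsup_n\mathbb P\Big(\Big|\sum_ie_if_{\tau_i}(W^n)\Big|>2c\Big)\le\beta(c).\tag{12}$$

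*Round 1.* Let $\tau_i^k=2^{-k}(\lfloor2^k\tau_i\rfloor+1)$, with $\tau_i^k=\infty$ if $\tau_i=\infty$. Put $H^k=\sum_ie_i1_{(\tau_i,\tau_i^k]}$. The event $\Omega_k$ on which these intervals are disjoint has probability tending to $1$. On $\Omega_k$, the process $H^k$ equals its truncation to $[-1,1]$. By locality,
$$\mathbb P(|(H^k\cdot W^n)_{T+1}|>c)\le\beta(c)+\mathbb P(\Omega_k^c).\tag{13}$$
Moreover,
$$\sum_ie_if_{\tau_i}(W^n)+(H^k\cdot W^n)_{T+1}=\sum_ie_i\big(W^n_{\tau_i^k}-X_{\tau_i}\big)1_{\{\tau_i<\infty\}} .$$
By Step 1, the right side tends to $0$ a.s. when first $n\to\infty$ and then $k\to\infty$. This gives (12).

*Round 2.* At this point Round 1 is complete (see Step 4). So $W^n_\sigma\to(X-b)_\sigma$ in probability for all bounded stopping times $\sigma$. Since $b$ is locally summable, $(X-b)_-=X_-$.

Let $\tau_i^k\uparrow\tau_i$ be announcing sequences, and put $e_i^k=\mathbb E(e_i\mid\mathcal F_{\tau_i^k})$. Then $e_i^k\to e_i$ a.s. The process $H^k=\sum_ie_i^k1_{(\tau_i^k,\tau_i)}$ is predictable.

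Let $\Omega_k$ be the event on which the intervals with $\tau_i<\infty$ are disjoint, and $\tau_i^k>T+1$ whenever $\tau_i=\infty$. Again $\mathbb P(\Omega_k)\to1$ and (13) holds. On $\Omega_k$,
$$\sum_ie_if_{\tau_i}(W^n)-(H^k\cdot W^n)_{T+1}=\sum_i(e_i-e_i^k)f_{\tau_i}(W^n)+\sum_ie_i^k\big(W^n_{\tau_i^k}-X_{\tau_i-}\big)1_{\{\tau_i<\infty\}} .$$
The variables $f_{\tau_i}(W^n)$ are bounded in probability. So the first sum on the right tends to $0$ in probability as $k\to\infty$, uniformly in $n$. The second tends to $0$ in probability when first $n\to\infty$ and then $k\to\infty$. This gives (12).

*Counting.* In either round, apply (12) to all constant sign vectors and use (F5):
$$\limsup_n\mathbb P\Big(\sum_if_{\tau_i}(W^n)^2>16c^2\Big)\le6\beta(c).$$
By the Cauchy–Schwarz inequality,
$$\limsup_n\frac1m\sum_{i=1}^m\|f_{\tau_i}(W^n)\|\le6\beta(c)+\frac{4c}{\sqrt m}.\tag{14}$$
Call an admissible $\tau$ *$\varepsilon$-large* for $(W^n)$ if $\liminf_n\|f_\tau(W^n)\|\ge\varepsilon$. Choose $c$ with $6\beta(c)<\varepsilon/2$. Then (14) bounds the number of disjoint $\varepsilon$-large times by a constant that is the same for all descendants.

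### Step 3: two exhaustions

*First exhaustion.* For $j=1,2,\dots$ in turn, choose a subsequence of the current sequence with the greatest possible number of disjoint $1/j$-large times. Retain these times, and make this subsequence the current sequence. Finally, pass to the diagonal sequence.

Largeness passes to subsequences. Hence
$$f_\tau(W^n)\to0\text{ in probability, for every admissible }\tau\text{ disjoint from the retained times.}\tag{15}$$
Otherwise $\tau$ would be $1/j$-large along a subsequence for some $j$, contradicting maximality at stage $j$.

*Second exhaustion.* Call an admissible $\tau$ *$\varepsilon$-persistent* for $(W^n)$ if $f_\tau(W^n)$ converges a.s. to some $g$ with $\|g\|\ge\varepsilon$. Persistence implies largeness, and it passes to descendants. Repeat the preceding construction, with descendants in place of subsequences and persistent times in place of large times.

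Let $D$ be the union of the graphs of the countably many times retained in the two exhaustions. By maximality, no descendant of the resulting sequence has an $\varepsilon$-persistent time disjoint from $D$, for any $\varepsilon>0$.

Finally, use (F1) to arrange that $f_\rho(W^n)$ converges a.s. to a finite limit for every retained time $\rho$.

**Claim.** *If $\tau$ is admissible and disjoint from $D$, then $f_\tau(\widehat W^n)\to0$ in probability for every descendant $(\widehat W^n)$ of the final sequence.*

The argument is adapted from [CzS, Lemma 3.2]; see also [KZ]. Since elements of $\mathcal C$ are nonnegative, $f_\tau(W)^-\le X^*_T$. By (15) and dominated convergence, the convex functional
$$W\mapsto\mathbb E\,\frac{f_\tau(W)^-}{1+X^*_T}$$
tends to $0$ along the first diagonal sequence. By convexity it tends to $0$ along $(\widehat W^n)$.

If the claim fails, we may therefore pass to a subsequence with $\|f_\tau(\widehat W^n)^+\|\ge\delta>0$. These positive parts are dominated by $\widehat W^n_\tau1_{\{\tau<\infty\}}$ in Round 1, and by $\widehat W^n_{\tau-}1_{\{\tau<\infty\}}$ in Round 2. So their convex hull is bounded in probability. By (F1), there are convex weights $(\lambda^n_k)_{k\ge n}$ with
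$$\sum_k\lambda^n_kf_\tau(\widehat W^k)^+\to g\quad\text{a.s.}$$
Concavity of $x\mapsto x\wedge1$ gives $\|g\|\ge\delta$.

The corresponding combinations of the negative parts tend to $0$ in $L^1$ after division by $1+X_T^*$. Hence they tend to $0$ a.s. along a subsequence. As $f_\tau$ is affine, $\tau$ is $\delta$-persistent for a descendant. This contradiction proves the claim.

### Step 4: the processes $b$ and $a$

Write $D$ as the union of the graphs of disjoint admissible times $\rho_j$, each a restriction of a retained time. Put
$$g_j=\lim_nf_{\rho_j}(W^n),\qquad g=\sum_jg_j1_{[\![\rho_j]\!]} .$$
Each $g_j$ is $\mathcal G_{\rho_j}$-measurable. So $g$ is optional in Round 1 and predictable in Round 2. Taking $e_j=\operatorname{sign}(g_j)$ in (12) gives
$$\mathbb P\Big(\sum_{j\le m}|g_j|>2c\Big)\le\beta(c)\quad\text{for all }m.$$
Hence $\sum_j|g_j|<\infty$ a.s.

Let $\tau$ be admissible and let $(\widehat W^n)$ be any descendant. On each event $\{\tau=\rho_j<\infty\}$ we have $f_\tau(\widehat W^n)\to g_j$ a.s. The time equal to $\infty$ on these events and to $\tau$ elsewhere is admissible and disjoint from $D$. By the Claim,
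$$f_\tau(\widehat W^n)\to g_\tau1_{\{\tau<\infty\}}\quad\text{in probability.}\tag{16}$$

Since (16) holds for all descendants, we can carry out the round successively for $T=1,2,\dots$ and diagonalise. Define $g$ on $[0,1]$ by stage $1$, and on $(T-1,T]$ by stage $T$ for $T\ge2$. In Round 1 put $b=-g$. Then perform Round 2 and put $a=g$.

Now $(X,a,b)$ is a limit triple. By (16), every descendant of the final sequence satisfies the hypotheses of Lemma 5(i). At time $0$ the condition on left limits is trivial. The theorem follows, and (3) gives (1). ∎

## 7. Sharpness

**Example 7: (C) is strictly weaker than (M), and Theorem 4 cannot be made almost sure.** This is in the spirit of [CzS, Proposition 4.1]. Let $B$ be a Brownian motion and $t_n=1-1/n$. Let $X^n$ equal $1$ on $[0,t_n]$ and $0$ from $t_{n+1}$ on. In between, let it be the stochastic exponential of $\int_{t_n}^{\cdot}(t_{n+1}-s)^{-1/2}dB_s$.

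The $X^n$ are independent nonnegative continuous local martingales, so (C) holds. Also $\mathbb P((X^n)^*_1>x)=1/x$ for $x\ge1$. For a convex combination $W=\sum\lambda_kX^k$ and $x\ge1$, it follows that
$$\mathbb P(W^*_1\le x)\le\prod_k(1-\lambda_k/x)\le e^{-1/x}.$$
Every descendant has a subsequence whose terms use disjoint sets of indices and are therefore independent. Hence $\sup_n(W^n)^*_1=\infty$ a.s. for every descendant.

By Theorem 1, no descendant satisfies (M). By Theorem 2, for every descendant there is a bounded continuous adapted $Y$ such that $Y\cdot W^n$ does not Fatou converge.

**Example 8: neither ingredient of (C) can simply be dropped.** Let $X^n=\xi_n1_{[1,\infty)}$ with $\xi_n$ i.i.d., and let the filtration be trivial before time $1$. By the zero–one law, any limit in probability of a descendant at time $1$ is constant.

* If the $\xi_n$ are standard Cauchy, so is every convex combination. Then $\operatorname{co}\{X^n\}$ is UT, but no descendant converges in probability at time $1$.
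* If the $\xi_n$ are positive $\frac12$-stable, then $\{X^n\}$ is nonnegative and UT. But $\sum\lambda_k\xi_k$ has the law of $(\sum\sqrt{\lambda_k})^2\xi_1$, and this factor is at least $1$. So no descendant converges in probability to a finite limit at time $1$.

**Example 9: the integrands need one-sided limits.** Let $X^n=1_{[1/n,\infty)}$, which satisfies (M). Given any descendant, choose a subsequence $(W^{n_j})$ whose terms use disjoint sets of indices. There is a bounded function $h$, continuous on $(0,\infty)$, with $h(1/k)=(-1)^j$ for all $k$ in the $j$-th set. Then $(h\cdot W^{n_j})_1=(-1)^j$.

So no descendant works for all bounded deterministic left-continuous integrands. The sequence $1_{[1-1/n,\infty)}$ shows in the same way that left limits are needed.
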